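\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=28mm,vmargin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\title[Flutter in a viscous stream]{Existence of self-sustained oscillations of a spring-mounted body in a Navier--Stokes flow}
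\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a rigid body which can plunge and pitch on linear springs in a three-dimensional Navier--Stokes flow with constant velocity at infinity. None of the data depends on time. We prove that flutter occurs. If the Stokes drag of the body is anisotropic then, at every Reynolds number outside a countable set, there are masses and springs for which smooth time-periodic solutions bifurcate from a steady flow. The spectral conditions that earlier Hopf bifurcation theorems for flow past a body take as assumptions are proved here.
\end{abstract}
\maketitle

\section{Introduction}

This paper deals with time-periodic solutions of a fluid--structure system whose data are constant in time. An elastically supported body placed in a steady stream may start to oscillate, drawing from the stream the energy that viscosity dissipates. This phenomenon, called flutter, is a basic concern in the design of wings and bridge decks. We prove that it occurs for the incompressible Navier--Stokes equations coupled with the classical plunge--pitch model of aeroelasticity.

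Let $B\subset\R^3$ be the closure of a smooth bounded domain such that $\Omega=\R^3\setminus B$ is connected. The centre of mass of the body is the origin. We choose units in which the density and the viscosity of the fluid, and the radius of gyration of the body about the $e_3$-axis, equal one. The position of the body is $q=(q_1,q_2)\in\R^2$, and the fluid occupies
\[
\Omega_q=G_q(\Omega),\qquad G_q(y)=Q(q_2)y+q_1e_2,
\]
where $Q(\theta)$ is the rotation of angle $\theta$ about $e_3$. With $Z_1=e_2$ and $Z_2=e_3\times(x-q_1e_2)$, the system reads
\begin{equation}\label{main}
\begin{aligned}
&u_t+(u\cdot\nabla)u-\Div\sigma(u,p)=0,\quad \Div u=0\ \text{ in }\Omega_{q(t)},\\
&u=q_1'Z_1+q_2'Z_2\ \text{ on }\partial\Omega_{q(t)},\qquad u\to Ue_1\ \text{ as }|x|\to\infty,\\
&mq''+Cq'+K(q-q^r)=F,\qquad F_j=\int_{\partial\Omega_{q(t)}}\sigma(u,p)n\cdot Z_j .
\end{aligned}
\end{equation}
Here $\sigma(u,p)=2e(u)-pI$, $e(u)$ is the symmetric gradient, and $n$ points into the fluid. The speed $U>0$ is the Reynolds number and $m>0$ is the mass. The real symmetric matrices $K>0$ and $C\ge0$ describe the springs and the damper, and $q^r$ is the rest position of the springs.

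Oscillations of a structure in a flow have been studied in three settings.
\begin{enumerate}
\item[(F)] Forced oscillations, where the period is imposed by the data.
\item[(M)] Flutter for simplified models of the fluid.
\item[(H)] Hopf bifurcation for the Navier--Stokes equations under spectral assumptions.
\end{enumerate}
For (F), Casanova \cite{Cas} constructed strong periodic solutions of a fluid--beam system. Later results include multilayered walls \cite{BMR}, nonlinear plates \cite{Min} and undamped linear systems \cite{MMSW,GMW}. They do not concern oscillations under constant data.

For (M), the plunge--pitch model in a potential flow goes back to Theodorsen \cite{The}. It is classical that non-conservative forces destabilize a structure with two close natural frequencies \cite{Bol}, and this is the mechanism we use. For plates in potential flows see \cite{CDLW}.

For (H), the theory in bounded domains is due to Yudovich \cite{Yud}, Iooss \cite{Ioo}, and Joseph and Sattinger \cite{JS}. Flow past a fixed body was treated by Sazonov \cite{Saz} and Galdi \cite{Ga16}. The closest work is that of Bonheure, Galdi and Gazzola \cite{BGG}, who prove a Hopf bifurcation theorem for a spring-mounted body that translates in a uniform stream. These theorems assume that a simple, non-resonant pair of eigenvalues crosses the imaginary axis. To our knowledge such a crossing has not been proved for any body, fixed or spring-mounted, in a uniform Navier--Stokes stream. The existence of self-sustained oscillations has therefore remained conditional.

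Our starting point is the scheme of \cite{Cas}. There the domain is fixed by a change of variables and the linearized coupled system is treated as a whole. An energy identity shows that no multiple of the frequency is an eigenvalue, and the nonlinear problem is then solved in a space of periodic functions. We linearize at a stream instead of at rest, and we make this spectral criterion fail at exactly one harmonic. The steady flows contain an analytic curve joining $U=0$ to $U=\infty$. Near $U=0$ the static force is not conservative, while at each fixed frequency the energy identity excludes neutral modes. Continued along the curve, the first fact produces a neutral mode. The second forces it to cross the axis when $U$ varies.

Let $\mathsf R$ be the Stokes resistance matrix of the body: the Stokes flow past $B$ with velocity $a$ at infinity exerts the force $\mathsf Ra$. Our only assumption is
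\begin{equation}\label{aniso}
\mathsf R_{11}\neq\mathsf R_{22}.
\end{equation}
It holds after a rotation of $B$ unless $\mathsf R$ is a multiple of the identity. By Oberbeck's formula \cite[\S339]{Lam}, it holds for every ellipsoid with semi-axes $a_j$ along $e_j$ and $a_1\ne a_2$.

\begin{theorem}\label{thm:main}
Assume \eqref{aniso} and fix $C\ge0$, possibly $C=0$. For every $U_0>0$ outside a countable set there exist $\omega>0$, a real symmetric matrix $S$ and $m_0>0$ with the following property. For every $m\ge m_0$ the matrix $K=m\omega^2I+S$ is positive definite and, for a suitable $q^r=O(1/m)$:
\begin{enumerate}
\item[(i)] For $U$ near $U_0$, \eqref{main} has an analytic branch of steady solutions, with $q=0$ at $U_0$. The linearized system has an eigenvalue $\lambda(U)$ with $\lambda(U_0)=i\omega$ and $\Re\lambda'(U_0)\neq0$.
\item[(ii)] There are $\xi\in\C^2\setminus\{0\}$ and even analytic functions $\varepsilon\mapsto U_\varepsilon,\omega_\varepsilon$, equal to $U_0,\omega$ at $\varepsilon=0$, such that for all small $\varepsilon\ne0$ the system \eqref{main} with $U=U_\varepsilon$ has a smooth solution of minimal period $2\pi/\omega_\varepsilon$. It satisfies
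\[
q(t)=\varepsilon\Re\big(\xi e^{i\omega_\varepsilon t}\big)+O(\varepsilon^2),\qquad
\sup_t\big(\|\nabla u\|_{L^2}+\|u-U_\varepsilon e_1\|_{L^4}\big)<\infty .
\]
\item[(iii)] If $U_0$ is smaller than a constant depending on $B$ and $C$, then for $U$ near $U_0$ no eigenvalue other than $\lambda(U)$ and $\overline{\lambda(U)}$ lies in $\{\Re\lambda\ge0\}$.
\end{enumerate}
\end{theorem}

There is no smallness condition on $U_0$ in (i) and (ii). Part (iii) shows that at low Reynolds number the bifurcation marks a loss of spectral stability. The conclusions (i) and (ii) persist for an open set of structures (Remark \ref{rem:open}). The pitching motion is essential to the proof, so we do not verify the assumptions of \cite{BGG} or \cite{Ga16} for their own models. We also leave open the stability of the periodic solutions.

The space $X$ below, its embedding in $L^4$ and the compactness of steady flows are due to Galdi \cite{Ga07}. We include short proofs, because we need estimates that are uniform in the frequency. The separate treatment of the time average and of the oscillating part follows \cite{Ga16}, and the final implicit function argument follows \cite{CR}. The appendix contains the facts on analytic curves that we use.

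\subsection{Equivalent system in a reference configuration}
Fix an open ball $D\supset B$ and $\chi\in C_c^\infty(D)$ equal to $1$ near $B$, and put $\Omega_D=\Omega\cap D$. For small $q$, the map $\Theta_q(y)=y+\chi(y)(G_q(y)-y)$ is a diffeomorphism from $\Omega$ onto $\Omega_q$. Set
\[
J=\det\nabla\Theta_q,\qquad P=J^{-1}\nabla\Theta_q,\qquad u\circ\Theta_q=P\hat u .
\]
By the Piola identity, $u$ is solenoidal if and only if $\hat u$ is. The solenoidal fields
\[
b=\tfrac12\curl(\chi\, e_1\times y),\quad z_1(q)=\tfrac12\curl\big(\chi\,(Q(q_2)^Te_2)\times y\big),\quad z_2=-\tfrac12\curl(\chi|y|^2e_3)
\]
are supported in $D$. Near $B$ they satisfy $b=e_1$ and $Pz_j=Z_j\circ\Theta_q$. We write
\[
\hat u=U(e_1-b)+q_1'z_1(q)+q_2'z_2+w,
\]
so that $w=0$ on $\partial B$, and we extend $w$ by zero to $B$. Let $e_q(f)$ be the symmetric part of $\nabla f(\nabla\Theta_q)^{-1}$, and define
\begin{align*}
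\fa_q(\hat u,\varphi)&=2\int_\Omega J\,e_q(P\hat u):e_q(P\varphi),\\
\cR(\varphi)&=\int_\Omega J\Big[\partial_t(P\hat u)+\nabla(P\hat u)(\nabla\Theta_q)^{-1}(P\hat u-\partial_t\Theta_q)\Big]\cdot P\varphi+\fa_q(\hat u,\varphi).
\end{align*}
Let $\mathcal V$ be the set of solenoidal fields in $C_c^\infty(\Omega)$. Testing the momentum equation with $(P\varphi)\circ\Theta_q^{-1}$ turns \eqref{main} into
\begin{equation}\label{ref}
\cR(\varphi)=0\quad(\varphi\in\mathcal V),\qquad
\big(mq''+Cq'+K(q-q^r)\big)_j+\cR(z_j(q))=0\quad(j=1,2).
\end{equation}
We have
\begin{equation}\label{split}
\cR(\varphi)=(\hat u_t+(\hat u\cdot\nabla)\hat u,\varphi)+\fa_0(\hat u,\varphi)+\cR_{\rm loc}(\varphi),
\end{equation}
where $\cR_{\rm loc}$ is a finite sum of integrals over $\Omega_D$ of products of the types
\begin{equation}\label{types}
a(q)\,\hat u_t\,\varphi,\qquad a(q)\,\partial\hat u\,\partial\varphi,\qquad a(q)\,q'\,\partial\hat u\,\varphi,\qquad a(q)\,\hat u\,\partial\hat u\,\varphi .
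\end{equation}
Each $\partial$ is a spatial derivative of order zero or one. The coefficients $a$ are analytic in $q$ with values in $C(\overline D)$, and $a(0)=0$ except in the third type.

\subsection{Function spaces}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and the norm of $L^2(\Omega)$, and $c$ for positive constants. In linear problems the fields are complex and the forms are antilinear in the test function. Set
\[
V=\{w\in\dot H^1(\R^3)\mid \Div w=0,\ w=0\text{ on }B\},\quad H=V\cap L^2,\quad X=\{w\in V\mid\partial_1w\in\dot H^{-1}(\R^3)\},
\]
with their natural norms. The set $\mathcal V$ is dense in $V$ and in $H$ \cite[Sections III.4--5]{Gal}. We have $V\subset L^6$, and $\fa_0(w,\varphi)=(\nabla w,\nabla\varphi)$ on $V$. For $\lambda\ne0$ we put $\tn w_\lambda=\|\nabla w\|+|\lambda|^{1/2}\|w\|$ on $H$, and $\tn\cdot_\lambda^*$ is the dual norm on $H'$.

For solenoidal $v$, the convective term is
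\[
\fb(v,w,\varphi)=-\int(v\cdot\nabla)\bar\varphi\cdot w,\qquad|\fb(v,w,\varphi)|\le\|v\|_{L^4}\|w\|_{L^4}\|\nabla\varphi\| .
\]
If $v\in L^4$ and $w\in V\cap L^4$ are real, then $\fb(v,w,w)=0$. Indeed, a cut-off at radius $R$ produces an error $O(R^{-1/4})$.

For a Banach space $E$, let $\mathcal A^r(E)$ be the space of $2\pi$-periodic functions $f=\sum_kf^{(k)}e^{ikt}$ with
\[
\sum_k e^{|k|}(1+|k|)^r\|f^{(k)}\|_E<\infty .
\]
Multiplication is continuous from $\mathcal A^r\times\mathcal A^{r'}$ to $\mathcal A^{r'}$ when $|r'|\le r$. The space $\mathcal X$ consists of the real pairs $(q,w)$, and $\mathcal Y$ of the real pairs $(g,f)$, for which the following norms are finite:
\begin{align*}
\|(q,w)\|_{\mathcal X}&=\|q\|_{\mathcal A^{3/2}}+\|w^{(0)}\|_X+\sum_{k\ne0}e^{|k|}\tn{w^{(k)}}_k,\\
\|(g,f)\|_{\mathcal Y}&=\|g\|_{\mathcal A^{-1/2}}+\|f^{(0)}\|_{V'}+\sum_{k\ne0}e^{|k|}\tn{f^{(k)}}_k^* .
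\end{align*}

\section{Linear system}

\subsection{Oseen system}
\begin{lemma}\label{lem:L4}
For $\alpha\in\R$ and $w\in\dot H^1(\R^3)$, we have $\|w\|_{L^4}\le c\|(i\alpha+\partial_1)w\|_{\dot H^{-1}}^{1/4}\|\nabla w\|^{3/4}$, with $c$ independent of $\alpha$.
\end{lemma}
\begin{proof}
Apply to $e^{i\alpha y_1}w$ the embedding $\dot H^{1/4}(\R)\subset L^4(\R)$ in $y_1$, Minkowski's inequality, and the embedding $\dot H^{1/2}(\R^2)\subset L^4(\R^2)$ in $(y_2,y_3)$. If $\widetilde w(\kappa)$ is the Fourier transform of $w$, this gives
\[
\|w\|_{L^4}^2\le c\int|\kappa_1+\alpha|^{1/2}|\kappa|\,|\widetilde w|^2
=c\int\Big(\frac{|\kappa_1+\alpha|}{|\kappa|}|\widetilde w|\Big)^{1/2}\big(|\kappa||\widetilde w|\big)^{3/2}.
\]
We conclude with H\"older's inequality.
\end{proof}

For $U>0$ define the Oseen operator by
\[
\langle\cO(\lambda)w,\varphi\rangle=\lambda(w,\varphi)+(\nabla w,\nabla\varphi)+U(\partial_1w,\varphi).
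\]
This operator and its perturbations are always regarded as maps $X\to V'$ if $\lambda=0$, and $H\to H'$ if $\lambda\neq0$.

\begin{lemma}\label{lem:Os}
Let $0<U\le\bar U$ and $\Re\lambda\ge0$. Then $\cO(\lambda)$ is invertible. With $c$ depending only on $B$ and $\bar U$,
\begin{align}
\tn w_\lambda&\le c(1+U^2/|\lambda|)\tn{\cO(\lambda)w}_\lambda^*&&\text{if }\lambda\ne0,\label{Os1}\\
\|\nabla w\|+\|(\lambda+U\partial_1)w\|_{\dot H^{-1}}+U^{1/4}\|w\|_{L^4}&\le c\|\cO(\lambda)w\|_{V'}&&\text{if }|\lambda|\le1.\label{Os2}
\end{align}
Moreover, if $w\in V$ satisfies $\cO(0)w=f$ on $\mathcal V$ with $f\in V'$, then $w\in X$.
\end{lemma}
\begin{proof}
Let $\lambda\neq0$ and $h=\langle\cO(\lambda)w,w\rangle$. Since $(\partial_1w,w)$ is imaginary, $\|\nabla w\|^2\le\Re h$ and $|\lambda|\|w\|^2\le2|h|+U\|\nabla w\|\|w\|$. Hence $\tn w_\lambda^2\le c(1+U^2/|\lambda|)|h|$. The Lax--Milgram lemma gives invertibility and \eqref{Os1}, and also $\|\nabla w\|\le\|\cO(\lambda)w\|_{V'}$. Taking a weak limit as $\lambda\downarrow0$, we find for each $f\in V'$ a solution $w\in V$ of $\cO(0)w=f$ on $\mathcal V$.

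Now let $|\lambda|\le1$ and $\cO(\lambda)w=f\in V'$, with $w\in H$, or only $w\in V$ if $\lambda=0$. Let $\varphi\in C_c^\infty(\R^3)$ be solenoidal. A cut-off and Bogovskii's operator on $\Omega_D$ give a solenoidal $\varphi^\flat\in H_0^1(D)$ with $\varphi^\flat=\varphi$ on $B$ and $\|\varphi^\flat\|_{H^1}\le c\|\nabla\varphi\|_{L^2(\R^3)}$. Testing with $\varphi-\varphi^\flat\in H$ yields
\[
|((\lambda+U\partial_1)w,\varphi)|\le c(\|f\|_{V'}+\|\nabla w\|)\|\nabla\varphi\|_{L^2(\R^3)} .
\]
As $(\lambda+U\partial_1)w\in L^2$ is solenoidal, this bounds its $\dot H^{-1}$ norm. For $\lambda=0$ we obtain $w\in X$. We may then test with $w$, and $\langle\partial_1w,w\rangle$ is imaginary by Plancherel's formula. This gives $\|\nabla w\|\le\|f\|_{V'}$ and uniqueness. Finally $|\lambda+iU\kappa_1|\ge|\Im\lambda+U\kappa_1|$, so the $L^4$ bound follows from Lemma \ref{lem:L4} with $\alpha=\Im\lambda/U$.
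\end{proof}

For a real solenoidal field $v\in L^4$ put
\begin{equation}\label{defL}
\cK w=\fb(v,w,\cdot)+\fb(w,v,\cdot),\qquad\cL(\lambda)=\cO(\lambda)+\cK .
\end{equation}

\begin{lemma}\label{lem:L}
Let $\Re\lambda\ge0$. The operator $\cL(\lambda)$ is Fredholm of index zero, and:
\begin{enumerate}
\item[(i)] For large $|\lambda|$ it is invertible, and $\tn w_\lambda\le c\tn{\cL(\lambda)w}_\lambda^*$.
\item[(ii)] If $\cL(0)$ is invertible, so is $\cL(\lambda)$ for small $|\lambda|$. If in addition $\lambda_n\to0$ and $f_n\to f$ in $V'$, then $\cL(\lambda_n)^{-1}f_n\rightharpoonup\cL(0)^{-1}f$ in $V$.
\item[(iii)] If $\|v\|_{L^4}\le c_0U^{3/4}$ and $U$ is small, depending on $c_0$, then $\cL(\lambda)$ is invertible for all $\Re\lambda\ge0$. Uniformly in $U$, the estimate in (i) holds for $|\lambda|\ge1$, and $\|\nabla w\|\le c\|\cL(\lambda)w\|_{V'}$ for $|\lambda|\le1$.
\end{enumerate}
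\end{lemma}
\begin{proof}
We have $\|\cK w\|_{V'}\le2\|v\|_{L^4}\|w\|_{L^4}$. If $w_n\rightharpoonup w$ in $V\cap L^4$, then $w_n\to w$ in $L^4_{\rm loc}$. Since $v$ is small in $L^4$ outside a large ball, $\cK w_n\to\cK w$ in $V'$. Thus $\cK$ is compact, which gives the Fredholm property. Part (i) follows from \eqref{Os1} and
\[
\|w\|_{L^4}\le c\|w\|^{1/4}\|\nabla w\|^{3/4}\le c|\lambda|^{-1/8}\tn w_\lambda .
\]
The same argument proves (iii) for $|\lambda|\ge1$. For $|\lambda|\le1$, \eqref{Os2} shows that $\cO(\lambda)^{-1}\cK$ has norm $O(U^{1/2})$ on $L^4$, and (iii) follows by a Neumann series.

For (ii) we claim that $\|w\|_{V\cap L^4}\le c\|\cL(\lambda)w\|_{V'}$ for small $|\lambda|$. Otherwise there are $\lambda_n\to0$ and $w_n\rightharpoonup w$ with $\|w_n\|_{V\cap L^4}=1$ and $\cL(\lambda_n)w_n\to0$ in $V'$. Then $\cO(0)w=-\cK w$ on $\mathcal V$, so $w\in X$ and hence $w=0$. Therefore $\cK w_n\to0$, and \eqref{Os2} gives $w_n\to0$ in $V\cap L^4$, a contradiction. The claim gives invertibility, and the same passage to the limit gives the weak convergence.
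\end{proof}

\subsection{Steady flows}
Hold the body at $q=0$ and put $v=\hat u-Ue_1=w-Ub$. Steady flows are the real zeros of the polynomial map
\[
\cS:(0,\infty)\times X\to V',\qquad\cS(U,w)=(\nabla v,\nabla\cdot)+U\langle\partial_1v,\cdot\rangle+\fb(v,v,\cdot).
\]
Its derivative in $w$ is the operator $\cL(0)$ of \eqref{defL}. A zero is called \emph{regular} if $\cL(0)$ is invertible.

\begin{lemma}\label{lem:st}
Zeros of $\cS$ with $U\le\bar U$ satisfy $\|\nabla w\|\le cU$ and $\|v\|_{L^4}\le cU^{3/4}$. The zeros with $U$ in a compact subinterval of $(0,\infty)$ form a compact set. For small $U$ there is exactly one zero, and it is regular.
\end{lemma}
\begin{proof}
Testing with $w$ gives
\begin{equation}\label{en}
\|\nabla w\|^2=U(\nabla b,\nabla w)+U^2(\partial_1b,w)+U((v\cdot\nabla)b,w).
\end{equation}
The same identity holds for any other smooth, solenoidal, compactly supported extension $b$ of $e_1|_B$, with $w=v+Ub$. Hopf's extension \cite[Section X.4]{Gal} can be chosen so that $|((\varphi\cdot\nabla)b,\varphi)|\le\|\nabla\varphi\|^2/(2\bar U)$ on $V$. This gives $\|\nabla v\|\le cU$, and hence $\|\nabla w\|\le cU$ for our fixed $b$.

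Write the equation as
\begin{equation}\label{fix}
\cO(0)w=U(\nabla b,\nabla\cdot)+U^2(\partial_1b,\cdot)-\fb(v,v,\cdot).
\end{equation}
By \eqref{Os2} and Lemma \ref{lem:L4},
\[
U\|\partial_1w\|_{\dot H^{-1}}\le c\big(U+U^{3/2}\|\partial_1w\|_{\dot H^{-1}}^{1/2}\big).
\]
So $\|\partial_1w\|_{\dot H^{-1}}\le c$ and $\|v\|_{L^4}\le cU^{3/4}$.

Let $(U_n,w_n)$ be zeros with $U_n\to U>0$. Along a subsequence $w_n\rightharpoonup w$ in $X$, and $(U,w)$ is a zero. The right-hand side of \eqref{en} converges by local compactness, so $w_n\to w$ in $V$. The convergence then holds in $L^4$ by Lemma \ref{lem:L4}, and in $X$ by \eqref{fix}.

Finally, let $R$ be large and $U$ small. By \eqref{Os2}, equation \eqref{fix} defines a map of the ball of radius $RU^{3/4}$ in $L^4$ into itself, with Lipschitz constant $O(U^{1/2})$. This ball contains all the zeros, so there is exactly one. It is regular by Lemma \ref{lem:L}(iii).
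\end{proof}

\begin{theorem}\label{thm:curve}
There is a continuous curve $s\in\R\mapsto(U(s),w(s))$ of zeros of $\cS$, with properties (a) and (b) of Theorem \ref{thm:A}, such that $U(s)\to0$ as $s\to-\infty$ and $U(s)\to\infty$ as $s\to\infty$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:A} at a zero with small $U$. For small $U$ the zeros form a single regular arc, on which $U(s)$ is strictly monotone. So the curve is not periodic, and $U(s)\to0$ at one end. At the other end $U(s)$ tends to $0$ or $\infty$, by compactness. It cannot tend to $0$, since the curve would pass twice through a regular point.
\end{proof}

\subsection{Matrix formulation of the linear fluid--structure system}
Let $(U,w^0)$ be a regular zero. By the implicit function theorem it extends analytically to steady flows past the body held at any small $q$, for nearby speeds. Denote the resulting force by $F(q,U)$. Linearize \eqref{ref} at one of these flows, and look for solutions $e^{\lambda t}(\xi,w)$ with $\xi\in\C^2$. We obtain
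\begin{equation}\label{lin}
\mathsf A(\lambda)\binom\xi w:=
\begin{pmatrix}m\lambda^2I+\lambda C+K+\cD(\lambda)&\cT(\lambda)\\ \cM(\lambda)&\cL(\lambda)\end{pmatrix}\binom\xi w=0 .
\end{equation}
We call $\lambda$ an eigenvalue if \eqref{lin} has a non-zero solution with $w\in H$, or $w\in X$ if $\lambda=0$.

When $q=0$, $\cL(\lambda)$ is given by \eqref{defL}. By \eqref{split} and \eqref{types}, $\cD$ is a matrix polynomial of degree two, and
\[
\cM(\lambda)=\cM_0+\lambda\cM_1+\lambda^2\cM_2,\qquad\cT(\lambda)=\cT_0+\lambda\cT_1 .
\]
Here $\cM_0\xi$, $\cM_1\xi$ and $\cT_0$ are continuous on $H^1(\Omega_D)$, while $\cM_2\xi$ and $\cT_1$ are continuous on $L^2(\Omega_D)$. All these coefficients depend analytically on $q$ and on the steady field $\hat u^0\in H^1(\Omega_D)$. In particular,
\begin{equation}\label{MT}
\tn{\cM(\lambda)\xi}_\lambda^*\le c|\lambda|^{3/2}|\xi|,\qquad|\cT(\lambda)w|\le c|\lambda|^{1/2}\tn w_\lambda\qquad(|\lambda|\ge1).
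\end{equation}
If $\cL(\lambda)$ is invertible we can eliminate $w$, and \eqref{lin} becomes
\begin{equation}\label{defN}
\big(m\lambda^2I+K+N(\lambda)\big)\xi=0,\qquad N(\lambda)=\lambda C+\cD(\lambda)-\cT(\lambda)\cL(\lambda)^{-1}\cM(\lambda).
\end{equation}
The $2\times2$ matrix $N$ does not depend on $m$ or $K$. The matrix $N(0)=-\partial_qF$ is real. In the next lemma $q=0$.

\begin{lemma}\label{lem:N}
\begin{enumerate}
\item[(i)] At a regular zero, $N(i\tau)\to N(0)$ as $\tau\to0$.
\item[(ii)] Fix $\tau>0$. If $U$ is small enough, then $\Im(\bar\xi\cdot N(i\tau)\xi)>0$ for all $\xi\ne0$.
\item[(iii)] There are real matrices $N^S$ and $\mathsf G$, with $N^S_{12}-N^S_{21}=\mathsf R_{22}-\mathsf R_{11}$ and $\mathsf G$ symmetric positive definite, such that
\[
U^{-1}N(i\mu U)\to N^S+i\mu(C+\mathsf G)\quad\text{as }U\to0,
\]
locally uniformly in $\mu\in\R$.
\end{enumerate}
\end{lemma}
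\begin{proof}
Part (i) follows from Lemma \ref{lem:L}(ii), because $\cT_0$ and $\cT_1$ are continuous on $V$.

For (ii), put $\lambda=i\tau$. By Lemma \ref{lem:st}, as $U\to0$ all the operators in \eqref{defN} converge in norm to those of the linearization at rest, where $\cL(\lambda)$ is again invertible. At rest the velocity $h=\lambda\sum_j\xi_jz_j+w$ satisfies
\[
\lambda(h,\varphi)+\fa_0(h,\varphi)=0\quad(\varphi\in H),\qquad(N\xi)_j=\lambda(C\xi)_j+\lambda(h,z_j)+\fa_0(h,z_j).
\]
Multiply the second relation by $\bar\lambda\bar\xi_j$, sum over $j$, and add the first with $\varphi=w$. The real part is the energy identity
\[
\tau\Im(\bar\xi\cdot N\xi)=\tau^2\,\bar\xi\cdot C\xi+2\|e(h)\|^2 .
\]
If $e(h)=0$, then $h\in L^2(\Omega)$ is rigid, hence zero, and so $\xi=0$. The form is therefore positive definite, and it remains so for small $U$.

For (iii), let $\hat u_q\in e_1-b+V$ solve $\fa_q(\hat u_q,\varphi)=0$ for all $\varphi\in V$. It is analytic in $q$, and it is the transformed Stokes flow past $G_q(B)$ with velocity $e_1$ at infinity. The corresponding force is $F^S_j(q)=-\fa_q(\hat u_q,z_j(q))$. By uniqueness for the Stokes problem, $F^S$ does not depend on $q_1$, and
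\[
F_1^S(q)=e_2\cdot Q(q_2)\mathsf RQ(q_2)^Te_1 .
\]
Thus $N^S=-\partial_qF^S(0)$ satisfies $N^S_{21}=0$ and $N^S_{12}=\mathsf R_{22}-\mathsf R_{11}$. Let $\hat z_j\in z_j(0)+V$ solve $\fa_0(\hat z_j,\cdot)=0$ on $V$, and let $\mathsf G$ be the Gram matrix $\fa_0(\hat z_i,\hat z_j)$. It is positive definite.

Take sequences $U\to0$ and $\lambda/U\to i\mu$, with $\lambda$ imaginary. By Lemma \ref{lem:st}, $w^0/U$ is bounded in $V$. Passing to the limit in the steady equation shows that $\hat u^0/U\rightharpoonup\hat u_0$. By Lemma \ref{lem:L}(iii), $-U^{-1}\cL(\lambda)^{-1}\cM(\lambda)\xi$ is bounded in $V$. Let $w$ be a weak limit and $h=w+i\mu\sum_j\xi_jz_j$. All the inertial terms tend to zero against compactly supported test functions, so
\[
\fa_0(h,\varphi)+\xi\cdot\partial_q\big[\fa_q(\hat u_0,\varphi)\big]_{q=0}=0\qquad(\varphi\in V).
\]
Hence $h=\xi\cdot\partial_q\hat u_q|_{q=0}+i\mu\sum_j\xi_j\hat z_j$. For the same reason $U^{-1}(N(\lambda)\xi)_j$ converges to
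\[
i\mu(C\xi)_j+\fa_0(h,z_j)+\xi\cdot\partial_q\big[\fa_q(\hat u_0,z_j(q))\big]_{q=0}=\big((N^S+i\mu(C+\mathsf G))\xi\big)_j .\qedhere
\]
\end{proof}

\subsection{Choice of the springs}
We now work along the curve of Theorem \ref{thm:curve}, with $q=0$. Near a regular point we use $U$ as the parameter.

\begin{theorem}\label{thm:S}
There is $U_\flat>0$ such that, for all $s$ outside a countable set, one can find $\omega>0$ and a real symmetric matrix $S$ with the following properties at $(U_0,w^0)=(U(s),w(s))$.
\begin{enumerate}
\item[(H1)] $\cL(ik\omega)$ is invertible for every $k\in\mathbb Z$.
\item[(H2)] The eigenvalues of $S+N(i\omega)$ are $0$ and a non-real number $\tilde\zeta$. If $U_0<U_\flat$, then $\Im\tilde\zeta>0$.
\item[(H3)] The eigenvalue $\zeta(U)$ of $S+N(i\omega)$ which continues $0$ along the curve satisfies $\Im\zeta'(U_0)\ne0$.
\end{enumerate}
\end{theorem}
\begin{proof}
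For a complex $2\times2$ matrix $A$ set
\[
\beta=\tfrac12\Im\tr A,\qquad d=\tfrac14(\tr A)^2-\det A,\qquad\Phi(A)=(\Im d)^2-4\beta^2(\Re d+\beta^2).
\]
The eigenvalues are $\zeta_\pm=\frac12\tr A\pm\sqrt d$. Writing $\sqrt d$ in real and imaginary parts gives
\begin{equation}\label{Phi}
\Phi(A)=-4\,\Im\zeta_+\,\Im\zeta_-\,\big(\beta^2+(\Re\sqrt d)^2\big).
\end{equation}
Let $A^\natural$ be $A$ minus the symmetric part of its real part. We say that $A$ is \emph{active} if the eigenvalues of $A^\natural$ lie strictly on opposite sides of the real axis. This is an open condition, invariant under multiplication by positive numbers. It holds for real $A$ with $A_{12}\ne A_{21}$.

\emph{Step 1: generic points.} Call $s$ generic if
\begin{itemize}
\item $\cL(i\tau)$ is invertible for every rational $\tau$, including $\tau=0$;
\item $N_{12}(0)\neq N_{21}(0)$;
\item $\Im\tr N(i\tau)\ne0$ for every rational $\tau>0$.
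\end{itemize}
Each of these countably many conditions holds for small $U$, by Lemmas \ref{lem:L}(iii) and \ref{lem:N} and by \eqref{aniso}. By Lemma \ref{lem:B}, all but countably many $s$ are generic. We show that each generic $s_1$ has a neighbourhood in which the conclusion fails for at most countably many $s$. Since countably many of these neighbourhoods cover the generic points, this proves the theorem.

\emph{Step 2: the frequency.} By Lemma \ref{lem:N}(i), $N(i\omega)$ is active at $s_1$ for all small $\omega$. We fix such a rational $\omega>0$.

At low speed we make a more precise choice. Take $\mu_0>0$ such that $N^S+i\mu(C+\mathsf G)$ is active for $\mu_0\le\mu\le2\mu_0$. By Lemma \ref{lem:N}(iii) there is $U_\flat>0$ such that $N(i\omega)$ is active and $\Im\tr N(i\omega)>0$ whenever $U\le U_\flat$ and $\mu_0U\le\omega\le2\mu_0U$. If $U(s_1)\le U_\flat$, we take a rational $\omega$ in this interval. If $U(s_1)>U_\flat$, we only use neighbourhoods of $s_1$ on which $U>U_\flat$.

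\emph{Step 3: a neutral mode.} Let $A=N(i\omega)$ at $s_1$, and let $S_0=A^\natural-A$, which is real and symmetric. We have $\beta\neq0$, and $\Phi(A^\natural)>0$ by \eqref{Phi}. The real symmetric traceless matrices form a plane, so one of them, $\Sigma$, satisfies $\Sigma^2=I$ and $\tr(\Sigma\Im A)=0$. Then $\tr(\Sigma A^\natural)=0$, and for real $r$
\[
d(A^\natural+r\Sigma)=d(A^\natural)+r^2,\qquad\Phi(A^\natural+r\Sigma)=\Phi(A^\natural)-4\beta^2r^2 .
\]
Hence the analytic function $\phi(r,U)=\Phi(S_0+r\Sigma+N(i\omega))$ has a simple zero in $r$ at $U=U(s_1)$. For nearby $U$ there is an analytic function $r(U)$ with $\phi(r(U),U)=0$ and $\partial_r\phi\ne0$.

\emph{Step 4: transversality.} Suppose that $r(U)$ is a constant $r_*$. By Lemma \ref{lem:B}, $\Phi(S_0+r_*\Sigma+N(i\omega))$ then vanishes along the whole curve, wherever it is defined. But for small $U$, Lemma \ref{lem:N}(ii) places both eigenvalues of this matrix in $\{\Im\zeta>0\}$, so that $\Phi<0$ by \eqref{Phi}. Thus $r(U)$ is not constant, and $r'(U)\neq0$ except at isolated points.

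Take a generic point near $s_1$, with speed $U_0$, at which $r'(U_0)\ne0$. Then (H1) holds and $\partial_U\phi(r(U_0),U_0)\neq0$. By \eqref{Phi}, the matrix $S_0+r(U_0)\Sigma+N(i\omega)$ has a real eigenvalue $\zeta_0$. Its other eigenvalue has imaginary part $2\beta\ne0$, and $\beta>0$ if $U_0<U_\flat$. Differentiating \eqref{Phi} in $U$ shows that the imaginary part of the first eigenvalue has a non-zero derivative. The matrix $S=S_0+r(U_0)\Sigma-\zeta_0I$ therefore satisfies (H2) and (H3).
\end{proof}

\subsection{Time-periodic solutions of the linear system}
Fix $(U_0,w^0)$, $\omega$ and $S$ as in Theorem \ref{thm:S}, and set
\[
K=m\omega^2I+S,\qquad q^r=-K^{-1}F(0,U_0).
\]
For large $m$, $K$ is positive definite and $K+N(0)$ is invertible. The equilibrium equation $K(q-q^r)=F(q,U)$ then has an analytic solution $q_e(U)$ with
\[
q_e(U_0)=0,\qquad q_e'(U_0)=(K+N(0))^{-1}\partial_UF=O(1/m).
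\]
Let $\mathsf A(\lambda,U)$ be the operator \eqref{lin} at this steady solution. By \eqref{defN}, its Schur complement is
\[
\mathsf P(\lambda,U)=m(\lambda^2+\omega^2)I+S+N(\lambda;q_e(U),U).
\]
Near $(i\omega,0,U_0)$, the matrix $S+N(\lambda;q,U)$ has two distinct analytic eigenvalues $\zeta(\lambda,q,U)$ and $\tilde\zeta(\lambda,q,U)$, which do not depend on $m$. The eigenvalue of $\mathsf P$ that vanishes at $(i\omega,U_0)$ is
\[
\psi(\lambda,U)=m(\lambda^2+\omega^2)+\zeta(\lambda,q_e(U),U).
\]
At that point $\partial_\lambda\psi=2im\omega+O(1)$ and $\partial_U\psi=\zeta'(U_0)+O(1/m)$. So for large $m$ the equation $\psi=0$ defines an eigenvalue $\lambda(U)$, and by (H3)
\begin{equation}\label{cross}
\Re\lambda'(U_0)=-\Re\frac{\partial_U\psi}{\partial_\lambda\psi}=-\frac{\Im\zeta'(U_0)}{2m\omega}+O(m^{-2})\neq0 .
\end{equation}
This proves Theorem \ref{thm:main}(i), because $U(s)$ takes every positive value.

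Choose a right null vector $\xi$ and a left null vector $\xi^*$ of $\mathsf P(i\omega,U_0)$ with $\xi^*\xi=1$. This is possible by (H2). With all operators taken at $(i\omega,U_0)$, put
\[
x_0=(\xi,-\cL^{-1}\cM\xi),\qquad\ell(g,f)=\xi^*(g-\cT\cL^{-1}f).
\]
Then $x_0$ spans the kernel of $\mathsf A(i\omega,U_0)$, and the range is $\ker\ell$. Differentiating the Schur complement gives
\begin{equation}\label{schur}
\ell(\partial\mathsf A\,x_0)=\xi^*(\partial\mathsf P)\xi=\partial\psi\qquad\text{for }\partial=\partial_\lambda,\ \partial_U .
\end{equation}

\begin{theorem}\label{thm:lin}
For large $m$, the operator which acts on the $k$-th Fourier coefficient by $\mathsf A(ik\omega,U_0)$ is an isomorphism from $\mathcal X_1$ onto $\mathcal Y_1$, where
\[
\mathcal X_1=\{(q,w)\in\mathcal X\mid\xi^*q^{(1)}=0\},\qquad
\mathcal Y_1=\{(g,f)\in\mathcal Y\mid\ell(g^{(1)},f^{(1)})=0\}.
\]
\end{theorem}
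\begin{proof}
The modes $k=\pm1$ have just been treated. The mode $k=0$ is invertible because $\cL(0)$ and $K+N(0)$ are.

Let $|k|\ge2$. By (H1) and Lemma \ref{lem:L}(i), $\cL(ik\omega)^{-1}$ is bounded from $\tn\cdot^*_k$ to $\tn\cdot_k$ uniformly in $k$. By \eqref{MT}, $|N(ik\omega)|\le ck^2$ with $c$ independent of $m$. Hence for large $m$ the matrix
\[
\mathsf P(ik\omega,U_0)=m\omega^2(1-k^2)I+S+N(ik\omega)
\]
has an inverse of norm $O(k^{-2})$. The solution of $\mathsf A(ik\omega,U_0)(q,w)=(g,f)$ is
\[
q=\mathsf P^{-1}(g-\cT\cL^{-1}f),\qquad w=\cL^{-1}(f-\cM q).
\]
By \eqref{MT} it satisfies $|k|^{3/2}|q|+\tn w_k\le c\big(|k|^{-1/2}|g|+\tn f_k^*\big)$. It remains to sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $U_0<U_\flat$ be small, and let $(q,U)$ be close to $(0,U_0)$. The steady field $v$ still satisfies $\|v\|_{L^4}\le cU^{3/4}$. By \eqref{types}, $\cL(\lambda)$ differs from an operator of the form \eqref{defL} by a form bounded by
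\[
c|q|\big(\|\nabla w\|\|\nabla\varphi\|+|\lambda|\|w\|_{L^2(\Omega_D)}\|\varphi\|_{L^2(\Omega_D)}\big).
\]
By Lemma \ref{lem:L}(iii) and a Neumann series, $\cL(\lambda)$ is invertible on the whole half-plane $\Re\lambda\ge0$, and $|N(\lambda)|\le c(1+|\lambda|^2)$ there. An eigenvalue in this half-plane therefore satisfies $m|\lambda^2+\omega^2|\le c(1+|\lambda|^2)$. For large $m$ it is close to $\pm i\omega$, and by conjugation we may assume that it is close to $i\omega$.

It then solves either $\psi=0$ or $m(\lambda^2+\omega^2)+\tilde\zeta=0$. By Rouch\'e's theorem, the first equation has only the root $\lambda(U)$ in a small fixed disc around $i\omega$. The second gives $2m\Re\lambda\,\Im\lambda=-\Im\tilde\zeta<0$ by (H2), which contradicts $\Re\lambda\ge0$.
\end{proof}

\section{Nonlinear system}
The frequency $\varpi$ is now an unknown. We rescale time so that the period is $2\pi$, which replaces $\partial_t$ by $\varpi\partial_t$ in \eqref{ref}. Let $\mathcal F(\varpi,U,x)$ be the pair formed by the left-hand sides of the body equation and of the fluid equation in \eqref{ref}, evaluated at the steady solution with speed $U$ plus a perturbation $x\in\mathcal X$.

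\begin{lemma}\label{lem:an}
The map $\mathcal F$ is real analytic from a neighbourhood of $(\omega,U_0,0)$ in $\R^2\times\mathcal X$ into $\mathcal Y$, and it commutes with time translations. Moreover $\mathcal F(\varpi,U,0)=0$, and $\partial_x\mathcal F(\varpi,U,0)$ acts on the $k$-th Fourier coefficient by $\mathsf A(ik\varpi,U)$.
\end{lemma}
\begin{proof}
Only the analyticity needs a proof. Let $(q,w)\in\mathcal X$ denote the full unknown. The terms of $\cR(\varphi)$ which are not supported in $D$ are
\[
\varpi(w_t,\varphi)+(\nabla w,\nabla\varphi)+U\langle\partial_1w,\varphi\rangle+\fb(w,w,\varphi).
\]
The first three are bounded linear maps of $w$, by the definitions of $X$ and of the norms $\tn\cdot_k$. The last is a bounded quadratic map, since $w\in\mathcal A^0(L^4)$ by Lemma \ref{lem:L4}.

The other terms are integrals over $\Omega_D$ of the types \eqref{types}, now with arbitrary $a(0)$. The power series of $a(q)$ converges in the Banach algebra $\mathcal A^{3/2}(C(\overline D))$ for small $q$. We also have $q'\in\mathcal A^{1/2}$ and
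\[
\hat u\in\mathcal A^0(H^1(\Omega_D))\cap\mathcal A^{1/2}(L^2(\Omega_D)).
\]
So the first type is analytic with values in $\mathcal A^{-1/2}(L^2(\Omega_D))$. Since $H^1(\Omega_D)\subset L^4(\Omega_D)$, the other types are analytic with values in $\mathcal A^0(H^1(\Omega_D)')$. Both spaces embed in the second component of $\mathcal Y$, because
\[
(1+|k|)^{1/2}\|\varphi\|_{L^2(\Omega_D)}+\|\varphi\|_{H^1(\Omega_D)}\le c\big(\|\nabla\varphi\|+|k|^{1/2}\|\varphi\|\big).
\]
For a fixed smooth $\varphi$ supported in $D$, the same bounds show that $\cR(\varphi)$ is analytic with values in $\mathcal A^{-1/2}$. The field $z_1(q)$ is a combination of two such fields with coefficients $\cos q_2$ and $\sin q_2$, which lie in $\mathcal A^{3/2}$. Finally $q''\in\mathcal A^{-1/2}$, so the body equation is analytic as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $x_*=\Re(x_0e^{it})$. For $y\in\mathcal X_1$ define
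\[
\mathcal G(\varepsilon,\varpi,U,y)=\varepsilon^{-1}\mathcal F\big(\varpi,U,\varepsilon(x_*+y)\big).
\]
By Lemma \ref{lem:an}, $\mathcal G$ extends analytically to $\varepsilon=0$, and $\mathcal G(0,\omega,U_0,0)=0$. At this point $\partial_y\mathcal G$ is an isomorphism from $\mathcal X_1$ onto $\mathcal Y_1$, by Theorem \ref{thm:lin}.

The quotient $\mathcal Y/\mathcal Y_1$ is identified with $\C$ by applying $\ell$ to the first Fourier coefficient. By \eqref{schur}, the images of $\partial_\varpi\mathcal G$ and $\partial_U\mathcal G$ in this quotient are $\frac i2\partial_\lambda\psi$ and $\frac12\partial_U\psi$. By \eqref{cross}, these two numbers are linearly independent over $\R$. Thus the derivative of $\mathcal G$ in $(\varpi,U,y)$ is invertible, and the implicit function theorem gives analytic solutions $(\omega_\varepsilon,U_\varepsilon,y_\varepsilon)$ with $y_\varepsilon=O(\varepsilon)$.

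Translation by $\pi$ in time preserves $\mathcal X_1$ and changes the sign of $x_*$. Hence $(\omega_\varepsilon,U_\varepsilon,-y_\varepsilon(\cdot+\pi))$ is the solution for $-\varepsilon$, and $\omega_\varepsilon$, $U_\varepsilon$ are even. In particular $q_e(U_\varepsilon)=O(\varepsilon^2)$, which gives the expansion of $q$. Since $\xi^*q^{(1)}=\varepsilon/2\ne0$, the period $2\pi/\omega_\varepsilon$ is minimal.

The Fourier coefficients decay exponentially, so $q$ is smooth and $w\in C^\infty(\R;V\cap L^4)$. This gives the stated bounds. De Rham's theorem provides the pressure. At each time, the fluid equation and its time derivatives are stationary Stokes problems in the smooth domain $\Omega_{q(t)}$. The usual bootstrap with the local Stokes estimates \cite[Chapter IV]{Gal} shows that $(u,p)$ is smooth up to the boundary. An integration by parts gives $\cR(z_j(q))=-F_j$, so $(u,p,q)$ solves \eqref{main}.
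\end{proof}

\begin{remark}\label{rem:open}
The steady branch and the maps $\psi$ and $\mathcal G$ depend analytically on $(m,C,K,q^r)$, and these can be included as parameters in the implicit function theorem. Every structure close to the one we constructed therefore also has a transversal Hopf bifurcation, with a critical speed close to $U_0$ and a frequency close to $\omega$.
\end{remark}

\appendix
\section{Appendix: Abstract results on analytic curves}
We use the global continuation theorem of Dancer \cite{Dan} and of Buffoni and Toland \cite[Chapter 9]{BT}. For the version that starts from a regular zero, see \cite[Appendix B]{CWW}.

\begin{theorem}\label{thm:A}
Let $X$, $Y$ be real Banach spaces and let $\cS:(0,\infty)\times X\to Y$ be real analytic. Assume that $\partial_w\cS$ is Fredholm of index zero at every zero, and that the zeros with $U$ in any compact interval form a compact set. Call a zero regular if $\partial_w\cS$ is invertible there. Through every regular zero passes a continuous curve of zeros $s\in\R\mapsto(U(s),w(s))$ with the following properties.
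\begin{enumerate}
\item[(a)] The parameters of the non-regular points have no accumulation point, and $U(s)$ is strictly monotone between them.
\item[(b)] Near every $s$, the curve has a real analytic reparametrization.
\item[(c)] Either the curve is periodic, or it passes through no regular point twice and leaves every compact subset of $(0,\infty)\times X$ as $s\to\pm\infty$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:B}
Fix $\tau\in\R$. Along the curve of Theorem \ref{thm:curve}, $\cL(i\tau)$ is invertible outside a discrete set of parameters. Any polynomial in the real and imaginary parts of the entries of $N(i\tau)$ either vanishes wherever it is defined, or has at most countably many zeros.
\end{lemma}
\begin{proof}
In a local analytic parameter, $\cL(i\tau)$ is an analytic family of Fredholm operators of index zero between fixed spaces. By the analytic Fredholm theorem, it is locally either nowhere invertible, or invertible outside isolated points with a meromorphic inverse. The set of $s$ near which the first case occurs is open and closed. It does not contain the parameters with small $U$, by Lemma \ref{lem:L}(iii), so it is empty.

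The polynomial is therefore locally a quotient of real analytic functions. The set of $s$ near which it vanishes identically is again open and closed. If this set is not $\R$, then it is empty and the zeros are isolated.
\end{proof}

\end{document}
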